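\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\widetilde\varrho}
\newcommand{\tG}{\widetilde G}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\DD}{\mathbb D}
\newcommand{\Dv}{\mathbb D_{\mathbf v}}
\newcommand{\vS}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
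\newcommand{\vA}{\mathbb A}
\newcommand{\II}{\mathbb I}
\newcommand{\Nu}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dm}{\,\mathrm d\mathfrak m}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\bf A short proof of existence and weak--strong uniqueness
for measure-valued solutions of a viscous Baer--Nunziato system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two viscous compressible fluids that move with one velocity and
exchange volume at a rate set by their pressure difference. Chaudhuri,
Pokorn\'y and Zatorska proved that this system has global dissipative
measure-valued solutions for all finite-energy data and all adiabatic exponents
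$\gamma_\pm>1$, and that these solutions satisfy weak--strong uniqueness. We
give a shorter proof of both theorems. The approximate problem is an ordinary
differential equation that transports the initial Young measure along particle
paths. It needs no artificial diffusion and no recovery sequence, and only one
limit is taken. Uniqueness follows from one test function and a pointwise
estimate, with no splitting into essential and residual parts.
\end{abstract}

\section{Introduction}

An averaged model of two compressible fluids has to say how much mass each fluid
carries and how much room it takes. The masses obey conservation laws, whereas
the volume fraction needs a law of its own. In the models that go back to Baer
and Nunziato \cite{BN}, the phase with the higher pressure expands at the
expense of the other. For viscous fluids with a common velocity, laws of this
type arise by homogenization \cite{BH,BZ}.

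We study the system
\begin{subequations}\label{S}
\begin{align}
 \pt R+\Div(R\vu)=0,\qquad \pt Q+\Div(Q\vu)&=0,\\
 \pt((R+Q)\vu)+\Div((R+Q)\vu\otimes\vu)+\nabla p&=\Div\vS(\DD\vu),\\
 \pt\alpha+\vu\cdot\nabla\alpha&=\omega
\end{align}
\end{subequations}
in a bounded domain of $\R^3$, with $\vu=0$ on the boundary. Here
$\alpha\in[0,1]$ is the volume fraction, $R=\alpha\vr_+$ and
$Q=(1-\alpha)\vr_-$ are the partial masses, $\vS$ is the Newtonian stress with
viscosities $\mu,\lambda$, and
\[
 p=\alpha\vr_+^{\gamma_+}+(1-\alpha)\vr_-^{\gamma_-},\qquad
 \omega=\frac{\alpha(1-\alpha)}{\lambda+2\mu}
 \big(\vr_+^{\gamma_+}-\vr_-^{\gamma_-}\big).
\]
Chaudhuri, Pokorn\'y and Zatorska \cite{CPZ} constructed global dissipative
measure-valued solutions of \eqref{S} and proved their weak--strong uniqueness.
They had to deal with two features of the system. As functions of
$(\alpha,R,Q)$, both $p$ and $\omega$ are singular at $\alpha=0$ and $\alpha=1$.
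Moreover, the usual relative energy does not control $\alpha$. Our aim is a
simpler proof of their two theorems, in full generality.

\medskip
\noindent\textbf{Relation to existing theories.}
Three lines of work are relevant.

First, measure-valued solutions are due to DiPerna \cite{DiPerna}, and the
relative energy method to Dafermos \cite{Dafermos}. The two were combined for
the compressible Navier--Stokes equations in \cite{FGSW}. Weak--strong
uniqueness for two-fluid models is proved in \cite{JKNN} when the volume
fraction is transported, and in \cite{LLPZ} when the two pressures are equal.

Second, for \eqref{S} itself, the construction in \cite{CPZ} approximates the
initial Young measure by smooth functions, adds diffusion to the three scalar
equations, and solves a Galerkin problem by a fixed point argument. The
diffusion is then removed by means of higher-order estimates, and finally the
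Galerkin dimension tends to infinity. The uniqueness proof derives a relative
energy inequality with twelve remainder terms and a separate identity for the
volume fraction. We know of no other proof of these theorems. For
$\gamma_\pm\ge9/5$ and a class of deterministic data, Burtea and Zatorska
\cite{BZ} have since obtained weak solutions. Their conclusion is stronger in
that range, and it rests on the effective viscous flux theory, which we do not
use.

Third, transporting the density exactly by a Galerkin velocity is classical for
inhomogeneous incompressible fluids \cite{AKM}. Other schemes that avoid
artificial diffusion in compressible flow are given in \cite{CMZ,CMP}. The
propagation of a Young measure by a compressible flow was studied by Serre
\cite{Serre} and Hillairet \cite{Hillairet}. The Lagrangian form of \eqref{S}
appears in \cite{CPZ}, where it serves the local theory of strong solutions.

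\medskip
\noindent\textbf{Main results and novelty.}
Theorem~\ref{t:exist} below contains \cite[Theorem~3.2]{CPZ}, and
Theorem~\ref{t:unique} contains \cite[Theorems~3.6 and~6.1]{CPZ}. What is new is
the proof.

For existence, we label a particle by its initial position \emph{and} its
initial state, and weight the labels by the initial Young measure. The Galerkin
problem is then an ordinary differential equation in a space of bounded
functions. It satisfies the energy identity and the renormalized volume-fraction
equation exactly, by the chain rule. This dispenses with the recovery sequence,
the parabolic theory and the whole vanishing-diffusion limit. In the remaining
limit, lower semicontinuity handles both the singular source and the
concentrations.

For uniqueness, we write all the balance laws as one identity and insert one
test function. The remainder is estimated pointwise, by an instance of the
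arithmetic--geometric mean inequality that is valid for all densities. No
separate identity for the volume fraction is needed, and no part of the
relaxation dissipation is spent on absorbing errors.

From \cite{CPZ} we take the notion of solution, the relative energy with its
extra term $(\alpha-\beta)^2$, and the idea of controlling $\omega$ near the
endpoints by the relaxation dissipation. As in that paper, the Korn--Poincar\'e
condition is checked by the argument of \cite{BFN}. Our use of semicontinuous
integrands follows Balder \cite{Balder}, and the bound for the concentrations is
a variant of arguments in \cite{FGSW,EL}. No lemma from these papers is assumed.
The main outside tools are the Picard--Lindel\"of theorem, Prokhorov's theorem
and the $L^\ell$ boundedness of the Riesz transforms.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{Sec:2} fixes the notation, and Section~\ref{Sec:3} contains the
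definitions and the two theorems. Existence is proved in Section~\ref{Sec:4}.
The relative energy inequality is derived in Section~\ref{Sec:5} and applied in
Section~\ref{Sec:6}.

\section{Formulation of the problem}\label{Sec:2}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $T>0$ be arbitrary,
and let $\gamma_\pm>1$. We write $\DD\vu$ for the symmetric gradient. For a
symmetric matrix $\vA$ we put
\[
 \TT(\vA)=\vA-\tfrac13(\tr\vA)\II,\qquad \vS(\vA)=2\mu\vA+\lambda(\tr\vA)\II .
\]
We assume $\mu>0$ and $\lambda+\frac23\mu\ge0$. Then $\nu:=\lambda+2\mu>0$ and
$\vS(\vA):\vA\ge2\mu|\TT(\vA)|^2$.

The values of $(\alpha,R,Q,\vu,\DD\vu)$ are represented by points
\[
 z=(s,r_+,r_-,\vv,\Dv)\in
 \cF:=[0,1]\times[0,\infty)^2\times\R^3\times\R^{3\times3}_{\rm sym}.
\]
The index $i$ runs over $\{+,-\}$. Set $s_+=s$, $s_-=1-s$ and $\vr=r_++r_-$.
Set $\vr_i=r_i/s_i$ if $s_i>0$, and $\vr_i=0$ otherwise. The partial pressures
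are
\begin{equation}\label{Pi}
 \Pi_i=\sup_{c\ge0}\big(\gamma_ic^{\gamma_i-1}r_i-(\gamma_i-1)c^{\gamma_i}s_i\big)
 =\begin{cases}+\infty&\text{if }s_i=0<r_i,\\
 s_i\vr_i^{\gamma_i}&\text{otherwise.}\end{cases}
\end{equation}
Thus $\Pi_i$ is lower semicontinuous, subadditive and $1$-homogeneous in
$(s_i,r_i)$, and nondecreasing in $r_i$. Also $r_i^{\gamma_i}\le\Pi_i$. The
pressure, energy and momentum flux are
\[
 p=\Pi_++\Pi_-,\qquad
 E=\tfrac12\vr|\vv|^2+\sum_i\frac{\Pi_i}{\gamma_i-1},\qquad
 \FF=\vr\vv\otimes\vv+p\II .
\]
The pressure gap, source, relaxation dissipation and total dissipation are
\[
 G=\vr_+^{\gamma_+}-\vr_-^{\gamma_-},\qquad
 \omega=\frac{s_+s_-}{\nu}G,\qquad \cR=G\omega,\qquad
 \sigma=\vS(\Dv):\Dv+\cR .
\]
The function $\cR$ is nonnegative, continuous for $0<s<1$, and zero for
$s\in\{0,1\}$. Hence it is lower semicontinuous. All measures below are carried
by $\{E<\infty\}$, where $r_i=s_i\vr_i$ and $|\omega|+|\FF|\le CE$.

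We shall use the trace-free Korn inequality
\begin{equation}\label{Korn}
 \int_\Omega\big(|\vphi|^\ell+|\nabla\vphi|^\ell\big)\dd x
 \le C_\Omega\int_\Omega|\TT(\DD\vphi)|^\ell\dd x,
 \qquad \vphi\in C_c^\infty(\Omega;\R^3),\quad\tfrac32\le\ell\le2 .
\end{equation}
To see it, extend $\vphi$ by zero and note that
\[
 \Delta\Div\vphi=\tfrac32\Div\Div\TT(\DD\vphi),\qquad
 \Delta\vphi=2\Div\TT(\DD\vphi)-\tfrac13\nabla\Div\vphi .
\]
So $\nabla\vphi$ is obtained from $\TT(\DD\vphi)$ by composing Riesz transforms.
These are bounded on $L^\ell(\R^3)$, uniformly for $\frac32\le\ell\le2$
\cite[Chapter~II]{Stein}. Poincar\'e's inequality gives the remaining term.

\section{Definitions and main results}\label{Sec:3}

\subsection{Dissipative measure-valued solutions}

For weakly-$*$ measurable families $\Nu_{t,x}$ and $\Nu_{0,x}$ of probability
measures on $\cF$, we abbreviate
\[
 \av{g}_t=\int_\Omega\langle\Nu_{t,x};g(t,x,\cdot)\rangle\dd x .
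\]
A \emph{test function} is a function of the form
\begin{equation}\label{test}
 f(t,x,z)=\psi_+(t,x)r_++\psi_-(t,x)r_-+\vr\vv\cdot\vphi(t,x)+B(t,x,s),
\end{equation}
where $B$ is a finite sum of products $b(s)\psi(t,x)$ with $b\in C^1([0,1])$.
The coefficients $\psi_\pm,\psi,\vphi$ are of class $C^1([0,T]\times\Ob)$, and
$\vphi=0$ on $\partial\Omega$. We put
\begin{equation}\label{L}
 \cL f=(\pt+\vv\cdot\nabla_x)f+B\tr\Dv+\omega\,\partial_sB
 +\big(p\II-\vS(\Dv)\big):\nabla\vphi .
\end{equation}

\begin{df}\label{def}
Let $\av{E}_0<\infty$. A family $\Nu_{t,x}$, together with a nonnegative
$\cD\in L^\infty(0,T)$, is a \emph{dissipative measure-valued solution} of
\eqref{S} with initial datum $\Nu_0$ if the following hold.
\begin{enumerate}
\item[(i)] $\langle\Nu;s\rangle\in C_{\rm weak}([0,T];L^2(\Omega))$ and
$\langle\Nu;r_i\rangle\in C_{\rm weak}([0,T];L^{\gamma_i}(\Omega))$. Moreover,
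$\vu:=\langle\Nu;\vv\rangle\in L^2(0,T;W^{1,2}_0(\Omega))$ and
$\langle\Nu;\Dv\rangle=\DD\vu$.
\item[(ii)] For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{energy}
 \av{E}_\tau+\int_0^\tau\av{\sigma}_t\dd t+\cD(\tau)\le\av{E}_0 .
\end{equation}
\item[(iii)] There are a finite matrix-valued measure $r^M$ on $[0,T]\times\Ob$
and $\chi\in L^1(0,T)$ such that, for a.e.\ $\tau$ and every test function $f$,
\begin{gather}
 \av{f}_\tau-\av{f}_0=\int_0^\tau\av{\cL f}_t\dd t
 +\int_{[0,\tau]\times\Ob}\nabla\vphi:\mathrm dr^M,\label{balance}\\
 \Big|\int_{[0,\tau]\times\Ob}\nabla\vphi:\mathrm dr^M\Big|
 \le\int_0^\tau\chi(t)\cD(t)\|\vphi(t)\|_{C^1(\Ob)}\dd t .\label{defect}
\end{gather}
\item[(iv)] There is $C_{\rm PK}>0$ such that, for a.e.\ $\tau$ and every
$\vw\in L^2(0,T;W^{1,2}_0(\Omega))$,
\begin{equation}\label{PK}
 \int_0^\tau\av{|\vv-\vw|^2+|\Dv-\DD\vw|^2}_t\dd t
 \le C_{\rm PK}\int_0^\tau\av{|\TT(\Dv-\DD\vw)|^2}_t\dd t .
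\end{equation}
\end{enumerate}
\end{df}

\begin{rmk}
This is \cite[Definition~1]{CPZ} in condensed notation. Taking the four terms of
\eqref{test} one at a time turns \eqref{balance} into the two continuity
equations, the momentum equation and the renormalized volume-fraction equation.
By the Gauss--Green formula, the conditions on $\vu$ in (i) are equivalent to
the integration-by-parts identity required there. The restriction
$\vphi|_{\partial\Omega}=0$ is not displayed in \cite{CPZ}, but it has to be
understood: without it, a fluid at rest at constant positive pressure would not
be a solution.
\end{rmk}

\begin{thm}\label{t:exist}
For every $\Nu_0$ with $\av{E}_0<\infty$ there is a dissipative measure-valued
solution of \eqref{S} on $(0,T)\times\Omega$ with initial datum $\Nu_0$. One may
take $\chi\equiv2\max\{\gamma_+,\gamma_-\}$ and $C_{\rm PK}=C_\Omega$.
\end{thm}

\subsection{Strong solutions}

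We call $(\beta,\beta\tvr_+,(1-\beta)\tvr_-,\vw)$ a \emph{strong solution} if it
solves \eqref{S} in the sense of distributions, $\vw=0$ on $\partial\Omega$, and
\begin{equation}\label{strong}
\begin{gathered}
 \beta,\ \tvr_\pm,\ \vw\in C([0,T];C^1(\Ob))\cap W^{1,2}(0,T;C(\Ob)),\\
 0<\beta<1,\quad\tvr_\pm>0\quad\text{on }[0,T]\times\Ob .
\end{gathered}
\end{equation}

\begin{rmk}
The comparison solutions in \cite[Remark~3.5]{CPZ} have the same positivity
properties. Their scalar unknowns lie in $W^{1,p}(0,T;W^{2,q})$ and their
velocity in $W^{1,p}(0,T;W^{1,q})\cap L^p(0,T;W^{3,q})$, with exponents $p>2$
and $q>3$. The latter space embeds in $C([0,T];B^{3-2/p}_{q,p})$
\cite[Theorem~III.4.10.2]{Amann}. By Sobolev embedding these solutions satisfy
\eqref{strong}. The local existence of strong solutions is a separate question,
which we neither treat nor use.
\end{rmk}

\subsection{Weak--strong uniqueness principle}

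Given a strong solution, let $H_i(c)=c^{\gamma_i}/(\gamma_i-1)$ and
\[
 \vU=\vv-\vw,\qquad\vA=\Dv-\DD\vw,\qquad
 \tG=\tvr_+^{\gamma_+}-\tvr_-^{\gamma_-},\qquad
 \widetilde\cR=\frac{s_+s_-}{\nu}(G-\tG)^2 .
\]
The relative energy density of \cite{CPZ} is
\[
 e=\tfrac12\vr|\vU|^2+e_++e_-+(s-\beta)^2,\qquad
 e_i=s_i\big(H_i(\vr_i)-H_i'(\tvr_i)(\vr_i-\tvr_i)-H_i(\tvr_i)\big).
\]

\begin{thm}\label{t:unique}
Let $(\Nu,\cD)$ be any dissipative measure-valued solution, and let a strong
solution be given on $[0,T]$. For every $\kappa\in(0,1)$ and a.e.\
$\tau\in(0,T)$,
\begin{equation}\label{stability}
 \av{e}_\tau+\cD(\tau)
 +\int_0^\tau\av{(1-\kappa)\,\vS(\vA):\vA+\widetilde\cR}_t\dd t
 \le C_\kappa\av{e}_0 .
\end{equation}
The constant depends on $(\Nu,\cD)$ only through $C_{\rm PK}$ and
$\|\chi\|_{L^1}$. In particular, if the $(s,r_+,r_-,\vv)$-marginal of
$\Nu_{0,x}$ is the Dirac mass at the initial value of the strong solution for
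a.e.\ $x$, then $\cD=0$ and
\[
 \Nu_{t,x}=\delta_{(\beta,\,\beta\tvr_+,\,(1-\beta)\tvr_-,\,\vw,\,\DD\vw)(t,x)}
 \qquad\text{for a.e.\ }(t,x).
\]
\end{thm}

For the solutions of Theorem~\ref{t:exist}, the constant $C_\kappa$ is therefore
independent of $(\Nu,\cD)$.

\section{Construction of dissipative measure-valued solutions}\label{Sec:4}

\subsection{Approximation scheme}

Choose a linearly independent sequence in $C_c^\infty(\Omega;\R^3)$ whose span
is dense in $C_c^1(\Omega;\R^3)$ for the norm of $C^1(\Ob)$. Extend its elements
by zero to $\R^3$, and let $Y_n$ be the span of the first $n$. Particles are
labelled by pairs $(y,z)\in\Omega\times\cF$, distributed according to
\[
 \mathrm d\mathfrak m(y,z)=\mathrm d\Nu_{0,y}(z)\dd y .
\]

Fix $n\ge3$ and put $\varepsilon=1/n$. The particle $(y,z)$ starts from the
truncated state
\[
 s^0=(1-2\varepsilon)s+\varepsilon,\qquad
 r_i^0=(1-2\varepsilon)\min\{r_i,n\}+\varepsilon,\qquad
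 \vv^0=(\vr/\vr^0)^{1/2}\vv,
\]
where $\vr^0=r_+^0+r_-^0$. The properties listed after \eqref{Pi} give
\begin{equation}\label{data1}
 \Pi_i(s_i^0,r_i^0)\le\Pi_i(s_i,r_i)+\varepsilon,
 \qquad\text{while}\qquad\vr^0|\vv^0|^2=\vr|\vv|^2 .
\end{equation}
By dominated convergence, as $n\to\infty$,
\begin{equation}\label{data2}
 s^0\to s\ \text{ uniformly},\qquad
 r_i^0\to r_i\ \text{ and }\ \vr^0\vv^0\to\vr\vv\ \text{ in }L^1(\mathfrak m).
\end{equation}
Let $\vu^0$ be the orthogonal projection of $\vv^0$ onto $Y_n$ in
$L^2(\vr^0\mathfrak m)$, the elements of $Y_n$ being viewed as functions of $y$.

The unknowns are a velocity $\vu(t)\in Y_n$ and three bounded Borel functions of
the label: the position $X(t)$, the Jacobian $J(t)$ and the volume fraction
$a(t)$. The state of a particle is
\[
 Z=\big(a,\ r_+^0/J,\ r_-^0/J,\ \vu(X),\ \DD\vu(X)\big)\in\cF .
\]
We require that
\begin{equation}\label{ode1}
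 \pt X=\vu(X),\qquad\pt J=J\Div\vu(X),\qquad\pt a=\omega(Z),
\end{equation}
and that, for all $\vphi\in Y_n$,
\begin{equation}\label{ode2}
 \int\vr^0(\pt\vu+\vu\cdot\nabla\vu)(X)\cdot\vphi(X)\dm
 =\int Jp(Z)\Div\vphi(X)\dm-\int_\Omega\vS(\DD\vu):\nabla\vphi\dd x .
\end{equation}
The initial value is $(X,J,a,\vu)(0)=(y,1,s^0,\vu^0)$.

\subsection{Solvability of the approximate system}

\begin{prop}\label{p:approx}
Problem \eqref{ode1}--\eqref{ode2} has a solution on $[0,T]$. For all
$\tau\in[0,T]$ it satisfies
\begin{equation}\label{energy-n}
 \int JE(Z)\dm\,\Big|_{t=\tau}+\int_0^\tau\!\!\int J\sigma(Z)\dm\dd t
 \le\av{E}_0+\frac Cn .
\end{equation}
For every test function $f$ with $\vphi\in C^1([0,T];Y_n)$,
\begin{equation}\label{balance-n}
 \frac{\mathrm d}{\mathrm dt}\int Jf(t,X,Z)\dm=\int J\,\cL f(t,X,Z)\dm .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Local solution.} Give $(X,J,a)$ the supremum norm. Let
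$\mathcal O$ be the open set of those $(X,J,a,\vu)$ for which $\inf J>0$,
$0<\inf a\le\sup a<1$, and the quadratic form
$\vphi\mapsto\int\vr^0|\vphi(X)|^2\dm$ is positive definite on $Y_n$. It
contains the initial value. On $\mathcal O$ we can solve \eqref{ode2} for
$\pt\vu$. The resulting vector field is locally Lipschitz, because the elements
of $Y_n$ are smooth with compact support, and $p,\omega$ are smooth for $0<s<1$
and $r_\pm>0$. The Picard--Lindel\"of theorem gives a solution on a maximal
interval $[0,T_*)$.

By \eqref{ode1}, $X$ and $J$ depend on the label only through $y$. The map
$X(t)$ is the flow of $\vu$, hence a diffeomorphism of $\Omega$, and $J(t)$ is
its Jacobian. Therefore
\begin{equation}\label{volume}
 \int Jg(X)\dm=\int_\Omega g\dd x\qquad\text{for all bounded Borel }g .
\end{equation}

\emph{Step 2. The identities.} We have
\[
 Jf(t,X,Z)=\sum_ir_i^0\psi_i(t,X)+\vr^0\vu(t,X)\cdot\vphi(t,X)+JB(t,X,a).
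\]
Differentiating in time and using \eqref{ode1}, \eqref{ode2} and \eqref{volume}
gives \eqref{balance-n}.

Next, with $a_+=a$ and $a_-=1-a$, we have
$J\Pi_i(Z)=(Ja_i)^{1-\gamma_i}(r_i^0)^{\gamma_i}$. Hence
\[
 \pt\sum_i\frac{J\Pi_i(Z)}{\gamma_i-1}
 =-\sum_i\vr_i(Z)^{\gamma_i}\pt(Ja_i)
 =-J\big(p(Z)\Div\vu(X)+\cR(Z)\big).
\]
Integrate this against $\mathfrak m$ and add \eqref{ode2} with $\vphi=\vu$. We
find that the left side of \eqref{energy-n} does not depend on $\tau$. At
$\tau=0$ it is at most $\av{E}_0+C/n$, by \eqref{data1} and because $\vu^0$ is a
projection.

\emph{Step 3. Continuation.} Suppose that $T_*\le T$. Constants in this step may
depend on $n$. By \eqref{energy-n}, \eqref{volume} and \eqref{Korn}, we have
$\vu\in L^2(0,T_*;Y_n)$. All norms on $Y_n$ are equivalent, so \eqref{ode1}
gives $C^{-1}\le J\le C$. Then \eqref{volume} and $\vr^0\ge2\varepsilon$ yield
\[
 \int\vr^0|\vphi(X)|^2\dm\ge C^{-1}\|\vphi\|_{L^2(\Omega)}^2,
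\]
and \eqref{energy-n} shows that $\vu$ is bounded in $Y_n$.

The masses $r_\pm^0/J$ stay in a compact subset of $(0,\infty)$. So there is
$\eta\in(0,\varepsilon]$ such that $\omega(Z)>0$ when $a\le\eta$, and
$\omega(Z)<0$ when $a\ge1-\eta$. It follows that $\eta\le a\le1-\eta$.

The vector field is thus bounded along the solution, which has a limit as
$t\uparrow T_*$. By the bounds just proved, this limit lies in $\mathcal O$. This
contradicts maximality.
\end{proof}

\subsection{Passage to the limit $n\to\infty$}

\subsubsection{The limit measure}

Denote the velocity of Proposition~\ref{p:approx} by $\vu_n$, and define a
measure $M_n$ on $[0,T]\times\Ob\times\cF$ by
\[
 \int g\dd M_n=\int_0^T\!\!\int Jg(t,X,Z)\dm\dd t .
\]
By \eqref{volume}, its $(t,x)$-marginal is Lebesgue measure. Also
$(\vv,\Dv)=(\vu_n,\DD\vu_n)(t,x)$ holds $M_n$-a.e. By \eqref{energy-n} and
\eqref{Korn},
\begin{equation}\label{W}
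 \sup_n\int W\dd M_n<\infty,\qquad W:=1+E+\cR+|\vv|^2+|\Dv|^2 .
\end{equation}
The function $W$ is lower semicontinuous and has compact sublevel sets. By the
Prokhorov and portmanteau theorems \cite[Chapter~1]{Billingsley}, a subsequence
of $M_n$ converges narrowly to a measure $M$, and
\begin{equation}\label{lsc}
 \int g\dd M\le\liminf_{n\to\infty}\int g\dd M_n
\end{equation}
for every lower semicontinuous $g$ that is bounded below. In particular
$\int W\dd M<\infty$. The $(t,x)$-marginal of $M$ is again Lebesgue measure, so
$M$ disintegrates as $\mathrm dM=\mathrm d\Nu_{t,x}\dd x\dd t$. This defines
$\Nu$.

\begin{lemma}\label{l:limit}
We have $\int g\dd M_n\to\int g\dd M$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $g$ is continuous and $|g|\le CW^\vartheta$ for some $\vartheta<1$;
\item[\rm(b)] $g=\psi\omega$, with $\psi$ bounded and continuous.
\end{enumerate}
\end{lemma}

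\begin{proof}
We claim that $\delta W+g$ is lower semicontinuous and bounded below for every
$\delta>0$. This is clear in case (a). In case (b),
\[
 \delta\cR+\psi\omega=\frac{s_+s_-}{\nu}(\delta G^2+\psi G)
 \ge-\frac{s_+s_-}{4\delta\nu}\psi^2 .
\]
The left side is continuous for $0<s<1$ and zero for $s\in\{0,1\}$, and the
right side tends to zero as $s\to0$ or $s\to1$. This proves the claim. Now
\eqref{lsc} and \eqref{W} give $\int g\dd M\le\liminf\int g\dd M_n+C\delta$. Let
$\delta\to0$, and then replace $g$ by $-g$.
\end{proof}

Case (a) covers $r_i$ and $r_i\vv$, because $r_i\le CW^{1/\gamma_i}$ and
$r_i|\vv|\le CW^{(1+1/\gamma_i)/2}$. Hence the lemma applies to every term of
$f$ and of $\cL f$ except $\FF:\nabla\vphi$.

\subsubsection{The energy defect}

Since $|\FF|\le CE$, we may pass to a further subsequence and define a finite
measure $r^M$ by
\[
 \int\Phi:\mathrm dr^M=\lim_{n\to\infty}\int\Phi:\FF\dd M_n-\int\Phi:\FF\dd M,
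 \qquad\Phi\in C([0,T]\times\Ob;\R^{3\times3}).
\]
We define $\cD$ so that \eqref{energy} is an equality:
\[
 \cD(\tau)=\av{E}_0-\av{E}_\tau-\int_0^\tau\av{\sigma}_t\dd t .
\]

Let $K=2\max\{\gamma_+,\gamma_-\}$. Take $0\le\theta\in C([0,T])$ and a
continuous $\Phi$ with $K|\Phi(t,x)|\le\theta(t)$, and put
$\Theta(t)=\int_t^T\theta$. Multiplying \eqref{energy-n} by $\theta(\tau)$ and
integrating, we obtain
\[
 \int(\theta E-\Phi:\FF+\Theta\sigma)\dd M_n+\int\Phi:\FF\dd M_n
 \le\Theta(0)\Big(\av{E}_0+\frac Cn\Big).
\]
The first integrand equals
\[
 \vr\Big(\frac\theta2|\vv|^2-\Phi:\vv\otimes\vv\Big)
 +\sum_i\Big(\frac{\theta}{\gamma_i-1}-\tr\Phi\Big)\Pi_i+\Theta\sigma .
\]
The brackets are continuous and nonnegative. So this function is nonnegative and
lower semicontinuous, with the convention $0\cdot\infty=0$. By \eqref{lsc},
\[
 \int\Phi:\mathrm dr^M\le\Theta(0)\av{E}_0-\int(\theta E+\Theta\sigma)\dd M
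 =\int_0^T\theta\cD\dd t .
\]
Taking the supremum over $\Phi$ gives
\begin{equation}\label{rM}
 \int\theta\dd|r^M|\le K\int_0^T\theta\cD\dd t
 \qquad\text{for all }0\le\theta\in C([0,T]).
\end{equation}
Hence $0\le\cD\le\av{E}_0$, and the time marginal of $|r^M|$ is at most
$K\cD\dd t$. This proves (ii), and also \eqref{defect} with $\chi\equiv K$.

\subsubsection{The balance laws}

Let $f$ be a test function with $\vphi\in C^1([0,T];Y_k)$ for some $k$, and let
$\theta\in C_c^1([0,T))$. For $n\ge k$, \eqref{balance-n} gives
\[
 \int(\theta'f+\theta\cL f)\dd M_n=-\theta(0)\int f(0,y,Z(0))\dm .
\]
On the right, $\vu^0$ may be replaced by $\vv^0$, by the definition of the
projection. So the right side tends to $-\theta(0)\av{f}_0$, by \eqref{data2}.
Lemma~\ref{l:limit} and the definition of $r^M$ now yield
\[
 \int_0^T\big(\theta'\av{f}_t+\theta\av{\cL f}_t\big)\dd t
 +\int\theta\nabla\vphi:\mathrm dr^M=-\theta(0)\av{f}_0 .
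\]
Since $\theta$ is arbitrary, \eqref{balance} holds for a.e.\ $\tau$.

When $\av{E}_\tau<\infty$, both sides of \eqref{balance} are continuous in the
$C^1$ norms of the coefficients of $f$. By separability, the exceptional set of
times can be chosen independent of $f$. By density, \eqref{balance} extends to
all $C^1$ fields $\vphi$ with compact support in $[0,T]\times\Omega$.

Suppose finally that $\vphi$ merely vanishes on $\partial\Omega$. Choose
$\zeta_k\in C_c^\infty(\Omega;[0,1])$ with $|\nabla\zeta_k|\le Ck$ and
$\zeta_k=1$ where $\operatorname{dist}(x,\partial\Omega)>1/k$. Since
$|\vphi|\le C\operatorname{dist}(x,\partial\Omega)$, the gradients
$\nabla(\zeta_k\vphi)$ are uniformly bounded. They converge to
$\mathbf 1_\Omega\nabla\vphi$ at every point of $[0,T]\times\Ob$. By dominated
convergence, \eqref{balance} holds for $\vphi$ once $r^M$ is replaced by its
restriction to $[0,T]\times\Omega$. This replacement preserves \eqref{rM}, so
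(iii) is proved.

\subsubsection{The compatibility conditions}

By Jensen's inequality and \eqref{energy}, $\langle\Nu;r_i\rangle$ belongs to
$L^\infty(0,T;L^{\gamma_i}(\Omega))$. Also $0\le\langle\Nu;s\rangle\le1$.
Identity \eqref{balance} shows that these functions have weakly continuous
representatives. The sequence $\vu_n$ is bounded in
$L^2(0,T;W^{1,2}_0(\Omega))$, and Lemma~\ref{l:limit}(a) identifies the weak
limits of $\vu_n$ and $\DD\vu_n$ as $\langle\Nu;\vv\rangle$ and
$\langle\Nu;\Dv\rangle$. This proves (i).

For (iv), take $\vw\in C_c^\infty((0,T)\times\Omega;\R^3)$,
$0\le\theta\in C([0,T])$ and $\frac32\le\ell<2$. Inequality \eqref{Korn},
applied to $\vu_n-\vw$, gives
\[
 \int\theta\big(|\vv-\vw|^\ell+|\Dv-\DD\vw|^\ell\big)\dd M_n
 \le C_\Omega\int\theta\,|\TT(\Dv-\DD\vw)|^\ell\dd M_n .
\]
By Lemma~\ref{l:limit}(a), the same inequality holds for $M$. Let
$\ell\uparrow2$ and $\theta\to\mathbf 1_{(0,\tau)}$, using dominated
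convergence. Then \eqref{PK} follows by density in $\vw$.
Theorem~\ref{t:exist} is proved.\qed

\section{Derivation of the relative energy inequality}\label{Sec:5}

From now on, $(\Nu,\cD)$ and the strong solution are as in
Theorem~\ref{t:unique}. Pointwise formulas are meant on $\{E<\infty\}$. Put
$\beta_+=\beta$, $\beta_-=1-\beta$ and
\[
 \pi_i=\tvr_i^{\gamma_i},\qquad h_i=H_i'(\tvr_i),\qquad
 c_i=\gamma_i\tvr_i^{\gamma_i-1},\qquad
 \tvr=\sum_i\beta_i\tvr_i,\qquad\widetilde p=\sum_i\beta_i\pi_i .
\]
Then $\mathrm d\pi_i=\tvr_i\dd h_i=c_i\dd\tvr_i$. If a dot denotes
$\pt+\vw\cdot\nabla$, the equations for the strong solution become
\begin{equation}\label{eqs}
 \dot\beta=\frac{\beta_+\beta_-}{\nu}\tG,\qquad
 \dot h_\pm=-c_\pm\Big(\Div\vw\pm\frac{\beta_\mp}{\nu}\tG\Big),\qquad
 \tvr\dot\vw=\Div\big(\vS(\DD\vw)-\widetilde p\,\II\big).
\end{equation}
We measure the deviations of mass, pressure and source by
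\[
 m_i=r_i-s_i\tvr_i,\qquad g_i=\Pi_i-s_i\pi_i,\qquad
 \Gamma=\frac{s_+s_-}{\nu}(G-\tG)=\frac{s_-g_+-s_+g_-}{\nu}.
\]
Expanding the definition of $e_i$ gives
\begin{equation}\label{ei}
 e_i=\frac{\Pi_i}{\gamma_i-1}-h_ir_i+\pi_is_i,\qquad\text{and hence}\qquad
 g_i=c_im_i+(\gamma_i-1)e_i .
\end{equation}

\begin{lemma}\label{l:rel}
For a.e.\ $\tau\in(0,T)$,
\begin{equation}\label{rel}
\begin{split}
 \av{e}_\tau+\cD(\tau)&+\int_0^\tau\av{\vS(\vA):\vA+\widetilde\cR}_t\dd t\\
 &\le\av{e}_0
 +\int_0^\tau\Big(\av{I_1+I_2+I_3}_t+\chi\cD\|\vw\|_{C^1(\Ob)}\Big)\dd t,
\end{split}
\end{equation}
where
\begin{align*}
 I_1&=-\vr\,\vU\cdot(\vU\cdot\nabla)\vw-(\vr-\tvr)\,\vU\cdot\dot\vw
      -\sum_im_i\vU\cdot\nabla h_i,\\
 I_2&=-\sum_i\big(g_i\Div\vw+m_i\dot h_i\big)-\tG\,\Gamma,\\
 I_3&=(s-\beta)\Big(\tG\tr\vA+(s-\beta)\tr\Dv-2\vU\cdot\nabla\beta
      +2(\omega-\dot\beta)\Big).
\end{align*}
\end{lemma}

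\begin{proof}
By \eqref{ei}, we have $e=E+f$, where
\[
 f=\sum_i\big(\tfrac12|\vw|^2-h_i\big)r_i-\vr\vv\cdot\vw+B,\qquad
 B=\sum_is_i\pi_i+(s-\beta)^2 .
\]
This has the form \eqref{test} with $\vphi=-\vw$. Its coefficients lie in the
space in \eqref{strong}. After reflection and mollification in time, they become
$C^1$ and converge in that space. The time derivatives in $\cL f$ multiply
functions bounded by $C(1+E)$, and $\av{E}_t$ is bounded. So \eqref{balance} and
\eqref{defect} hold for $f$. Adding \eqref{energy}, we get
\begin{equation}\label{rel0}
 \av{e}_\tau+\cD(\tau)\le\av{e}_0
 +\int_0^\tau\Big(\av{\cL f-\sigma}_t+\chi\cD\|\vw\|_{C^1(\Ob)}\Big)\dd t .
\end{equation}
Test the last equation in \eqref{eqs} with $\vu-\vw$. By (i), this shows that
\[
 N:=\tvr\,\vU\cdot\dot\vw+\vS(\DD\vw):\vA-\widetilde p\tr\vA
\]
satisfies $\av{N}_t=0$ for a.e.\ $t$. We may therefore add $N$ to the integrand
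in \eqref{rel0}.

What remains is algebra. On functions of $(t,x)$, the operator
$\pt+\vv\cdot\nabla$ is the dot derivative plus $\vU\cdot\nabla$. Hence
\eqref{L} gives
\begin{align*}
 \cL f={}&-\vr\,\vU\cdot\big(\dot\vw+(\vU\cdot\nabla)\vw\big)
 -\sum_im_i\big(\dot h_i+\vU\cdot\nabla h_i\big)
 -2(s-\beta)\big(\dot\beta+\vU\cdot\nabla\beta\big)\\
 &+\Big(\sum_is_i\pi_i+(s-\beta)^2\Big)\tr\Dv
 +\big(\tG+2(s-\beta)\big)\omega-p\Div\vw+\vS(\Dv):\DD\vw .
\end{align*}
In $\cL f-\sigma+N$, the viscous, pressure and relaxation terms combine as
follows:
\begin{align*}
 \vS(\Dv):\DD\vw-\vS(\Dv):\Dv+\vS(\DD\vw):\vA&=-\vS(\vA):\vA,\\
 \sum_is_i\pi_i\tr\Dv-p\Div\vw-\widetilde p\tr\vA
 &=-\sum_ig_i\Div\vw+(s-\beta)\tG\tr\vA,\\
 \tG\omega-\cR&=-\widetilde\cR-\tG\,\Gamma .
\end{align*}
Thus $\cL f-\sigma+N=-\vS(\vA):\vA-\widetilde\cR+I_1+I_2+I_3$, which proves
\eqref{rel}.
\end{proof}

\section{The weak--strong uniqueness principle}\label{Sec:6}

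In this section, $C$ and the constants in $O(\cdot)$ depend only on the strong
solution and on $\gamma_\pm,\mu,\lambda$.

\subsection{Estimates of the remainder}

The next lemma replaces the splitting into essential and residual parts. It
rests on an elementary comparison between $e_i$ and the Hellinger distance.

\begin{lemma}\label{l:point}
We have $|m_i|\,|\vU|\le C\big(e+\sqrt e\,|\vU|\big)$ and
$|m_i|\,|s-\beta|\le Ce$.
\end{lemma}

\begin{proof}
For $\xi\ge0$ and $\gamma>1$, the weighted arithmetic--geometric mean inequality
gives $\xi^\gamma+2(\gamma-1)\sqrt\xi\ge(2\gamma-1)\xi$. Equivalently,
\[
 \frac{\xi^\gamma-1-\gamma(\xi-1)}{\gamma-1}\ge(\sqrt\xi-1)^2 .
\]
Take $\xi=\vr_i/\tvr_i$ and multiply by $s_i\pi_i$. This yields
\[
 e_i\ge\tvr_i^{\gamma_i-1}d_i^2,\qquad
 d_i:=\big|\sqrt{r_i}-\sqrt{s_i\tvr_i}\,\big| .
\]
Hence $d_i\le C\sqrt e$. Since $|m_i|=d_i(\sqrt{r_i}+\sqrt{s_i\tvr_i})$, we
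obtain
\[
 |m_i|\le C\sqrt e\,(1+\sqrt{r_i})\qquad\text{and}\qquad
 |m_i|\le C\sqrt e\,(1+\sqrt e).
\]
Combine the first bound with $\sqrt{r_i}\,|\vU|\le\sqrt{2e}$, and the second
with $|s-\beta|\le\min\{1,\sqrt e\}$.
\end{proof}

\noindent\emph{Estimate of $I_1$.} We have
$\vr-\tvr=m_++m_-+(s-\beta)(\tvr_+-\tvr_-)$. So Lemma~\ref{l:point} gives
\[
 |I_1|\le C(1+|\dot\vw|)\big(e+\sqrt e\,|\vU|\big).
\]

\noindent\emph{Estimate of $I_2$.} Insert $g_i=c_im_i+O(e)$ from \eqref{ei} and
$\dot h_i$ from \eqref{eqs}. The terms $c_im_i\Div\vw$ cancel, and we are left
with
\begin{align*}
 I_2&=\frac{\tG}{\nu}\Big((\beta_--s_-)c_+m_+-(\beta_+-s_+)c_-m_-\Big)+O(e)\\
 &=\frac{\tG}{\nu}(s-\beta)(c_+m_++c_-m_-)+O(e).
\end{align*}
By Lemma~\ref{l:point}, $|I_2|\le Ce$.

\medskip
\noindent\emph{Estimate of $I_3$.} By \eqref{eqs} and \eqref{ei},
\[
 \omega-\dot\beta=\Gamma+\frac{\tG}{\nu}(s-\beta)(1-s-\beta)
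 =O\big(|m_+|+|m_-|+e+|s-\beta|\big).
\]
Hence $(s-\beta)(\omega-\dot\beta)=O(e)$, again by Lemma~\ref{l:point}. Since
$\tr\Dv=\Div\vw+\tr\vA$ and $|s-\beta|\le\min\{1,\sqrt e\}$, it follows that
\[
 |I_3|\le C\big(e+\sqrt e\,|\vU|+\sqrt e\,|\vA|\big).
\]

\subsection{Conclusion of the proof of Theorem~\ref{t:unique}}

Put $\Lambda(t)=1+\|\dot\vw(t)\|_{L^\infty(\Omega)}^2$. By \eqref{strong},
$\Lambda\in L^1(0,T)$. The three estimates and Young's inequality give, for
every $\delta>0$,
\[
 I_1+I_2+I_3\le\delta\big(|\vU|^2+|\vA|^2\big)+C_\delta\Lambda(t)\,e .
\]
By \eqref{PK},
\begin{equation}\label{absorb}
 \int_0^\tau\av{|\vU|^2+|\vA|^2}_t\dd t
 \le\frac{C_{\rm PK}}{2\mu}\int_0^\tau\av{\vS(\vA):\vA}_t\dd t .
\end{equation}
Choose $\delta=2\mu\kappa/C_{\rm PK}$, and let $\mathcal Y(\tau)$ be the left
side of \eqref{stability}. Then $\mathcal Y\in L^\infty(0,T)$ by \eqref{energy},
and Lemma~\ref{l:rel} gives
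\[
 \mathcal Y(\tau)\le\av{e}_0
 +\int_0^\tau\big(C_\delta\Lambda+C|\chi|\big)\mathcal Y\dd t
 \qquad\text{for a.e.\ }\tau .
\]
Gronwall's lemma proves \eqref{stability}.

If the initial data coincide, then $\av{e}_0=0$. So $\cD=0$, and $e=0$ holds
$\Nu_{t,x}$-a.e.\ for a.e.\ $(t,x)$. This forces $s=\beta$ and
$r_i=\beta_i\tvr_i$. Finally, \eqref{stability} and \eqref{absorb} give
$\vv=\vw$ and $\Dv=\DD\vw$.\qed

\begin{thebibliography}{99}\small

\bibitem{Amann} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems,
Vol.~I}, Birkh\"auser, 1995.

\bibitem{AKM} S.~N.~Antontsev, A.~V.~Kazhikhov, V.~N.~Monakhov, \emph{Boundary
Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{BN} M.~R.~Baer, J.~W.~Nunziato, A two-phase mixture theory for the
deflagration-to-detonation transition (DDT) in reactive granular materials,
\emph{Int. J. Multiphase Flow} 12 (1986), 861--889.

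\bibitem{Balder} E.~J.~Balder, A general approach to lower semicontinuity and
lower closure in optimal control theory, \emph{SIAM J. Control Optim.} 22
(1984), 570--598.

\bibitem{Billingsley} P.~Billingsley, \emph{Convergence of Probability
Measures}, 2nd ed., Wiley, 1999.

\bibitem{BH} D.~Bresch, M.~Hillairet, A compressible multifluid system with new
physical relaxation terms, arXiv:1601.08038.

\bibitem{BFN} J.~B\v rezina, E.~Feireisl, A.~Novotn\'y, Stability of strong
solutions to the Navier--Stokes--Fourier system, arXiv:1802.01785.

\bibitem{BZ} C.~Burtea, E.~Zatorska, The one-velocity Baer--Nunziato system as a
weak limit of solutions to a compressible two-fluid system, arXiv:2611.32601.

\bibitem{CMP} N.~Chaudhuri, P.~B.~Mucha, M.~Pokorn\'y, Construction of weak
solutions to the equations of a compressible viscous model, arXiv:2409.16933.

\bibitem{CMZ} N.~Chaudhuri, P.~B.~Mucha, E.~Zatorska, A new construction of weak
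solutions to compressible Navier--Stokes equations, arXiv:2211.12189.

\bibitem{CPZ} N.~Chaudhuri, M.~Pokorn\'y, E.~Zatorska, Dissipative
measure-valued solutions and weak--strong uniqueness for a viscous
Baer--Nunziato system with pressure relaxation, arXiv:2608.13348.

\bibitem{Dafermos} C.~M.~Dafermos, The second law of thermodynamics and
stability, \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DiPerna} R.~J.~DiPerna, Measure-valued solutions to conservation laws,
\emph{Arch. Rational Mech. Anal.} 88 (1985), 223--270.

\bibitem{EL} T.~Eiter, R.~Lasarzik, Existence of energy-variational solutions to
hyperbolic conservation laws, arXiv:2211.12307.

\bibitem{FGSW} E.~Feireisl, P.~Gwiazda, A.~\'Swierczewska-Gwiazda, E.~Wiedemann,
Dissipative measure-valued solutions to the compressible Navier--Stokes system,
\emph{Calc. Var. Partial Differential Equations} 55 (2016), Art.~141.

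\bibitem{Hillairet} M.~Hillairet, Propagation of density-oscillations in
solutions to the barotropic compressible Navier--Stokes system, \emph{J. Math.
Fluid Mech.} 9 (2007), 343--376.

\bibitem{JKNN} B.~J.~Jin, Y.-S.~Kwon, \v S.~Ne\v casov\'a, A.~Novotn\'y,
Existence and stability of dissipative turbulent solutions to a simple bi-fluid
model of compressible fluids, \emph{J. Elliptic Parabol. Equ.} 7 (2021),
537--570.

\bibitem{LLPZ} Y.~Li, M.~Luk\'a\v cov\'a-Medvid'ov\'a, M.~Pokorn\'y,
E.~Zatorska, Weak-strong uniqueness for bi-fluid compressible system with
algebraic closure, arXiv:2602.15970.

\bibitem{Serre} D.~Serre, Variations de grande amplitude pour la densit\'e d'un
fluide visqueux compressible, \emph{Physica D} 48 (1991), 113--128.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
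\end{document}
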